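# An Elliptic Superstring from Four-Dimensional Chern-Simons Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study four-dimensional Chern-Simons theory with gauge algebra $\mathfrak{psu}(2,2|4)$ on an elliptic curve with a $\mathbb Z_4$ branch cut. The effective two-dimensional theory is a Green-Schwarz superstring whose Lax operator lives on a curve of genus four. We compute its Lagrangian to all orders in the fermions and in the nome of the curve. The background solves the standard equations of type IIB supergravity, with a dilaton given by a Fredholm Berezinian, and it has a region where the metric is Lorentzian and all fluxes are real. When the curve develops a node we recover the $\lambda$-deformed $AdS_5\times S^5$ superstring.

## 1 Introduction

Four-dimensional Chern-Simons theory [1] produces two-dimensional integrable field theories from a curve with a one-form and a collection of surface defects. This construction is due to Costello and Yamazaki [2], and one of their examples is the $AdS_5\times S^5$ coset model on a rational curve. They obtain it as a $\sigma$-model and not as a string theory. In section 15.1 of [2] they propose replacing the rational curve by an elliptic one, but they do not construct the resulting model.

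The genus zero case is by now well understood. Costello and Stefański [3] found the defects which give the Green-Schwarz string [4] and its Lax operator [5]. Its trigonometric relatives are the $\eta$-model [6] and the $\lambda$-model [7], and the latter was derived from the gauge theory in [8]. Borsato and Wulff [9] determined when these models solve the supergravity equations (see also [10]).

Less is known in genus one. There are elliptic principal chiral models [11], and the bosonic elliptic deformations of $AdS_3$ geometries have been embedded in supergravity by solving for the fluxes [12, 13, 14]. This does not establish integrability of the superstring. Le Meur and Seibold [14] point out that no integrable elliptic version of the semi-symmetric space action is known.

The aim of this paper is to construct the elliptic model as a ten-dimensional superstring. Besides the level, it has two parameters: the length of the cut, measured by $0<\lambda<1$, and the nome $p$ of the curve. For every real $p$ with $0<|p|<\lambda^4$ we prove the following.

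1. The model is defined on a dense open subset of $PSU(2,2|4)$, modulo conjugation by $SO(4,1)\times SO(5)$. Its action is (3.4), and it is built from an explicit trace class operator $\mathsf D_g\mathsf S$. The $\sigma$-model equations of motion are equivalent to a zero-curvature equation with spectral parameter on the genus four cover.

2. The action is a $\kappa$-symmetric Green-Schwarz action. Its background solves the standard type IIB supergravity equations, with dilaton superfield
$$e^{-2\phi}=\operatorname{Ber}(1-\mathsf D_g\mathsf S).$$

3. On a non-empty open region the background is a real Lorentzian solution of type IIB, and not of type IIB\*.

At $p=0$ the action and the dilaton become those of the $\lambda$-model. The third statement holds there too, as Borsato and Wulff expected [9]. To our knowledge this is the first integrable ten-dimensional Green-Schwarz string in this family with a smooth elliptic base curve.

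Several ingredients come from earlier work. The description of the Lax operator by two connections on a moduli space of bundles, and the use of the Szegő kernel, are from [2] (see also [15]). The pole orders are those of [3]. Our supervielbein and our route to the dilaton follow the treatment of the $\lambda$-model in [9], with residue identities on the curve replacing finite-dimensional algebra. Sewing by infinite matrices is a standard technique for free fermions [16]. Here it extends, for this model, the gluing formula of [2] from an infinitely long neck to a finite one.

Our analysis is classical. Like the $\lambda$-model, the family does not contain undeformed $AdS_5\times S^5$ as a member.

The plan is as follows. Section 2 solves for the gauge fields, and section 3 derives the Lagrangian and the Lax operator. Section 4 treats supergravity. Section 5 shows that the target space is non-empty and discusses reality conditions. Section 6 checks the first elliptic correction against a formula in theta functions. The appendix contains the analysis of the infinite matrices.

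## 2 Gauge Theory Set-up

### 2.1 The Superalgebra

Until section 5 we work over $\mathbb C$. We need the following standard facts about $\mathfrak g=\mathfrak{psl}(4|4)=\bigoplus_{j\in\mathbb Z_4}\mathfrak g_j$ [4, 17].

The invariant form $\langle\,,\rangle$ pairs $\mathfrak g_j$ with $\mathfrak g_{-j}$. The even part is $\mathfrak g_0\oplus\mathfrak g_2=\mathfrak{so}_6\oplus\mathfrak{so}_6$, with $\mathfrak g_0=\mathfrak{so}_5\oplus\mathfrak{so}_5$, so that $\mathfrak g_2$ is ten-dimensional. The odd spaces $\mathfrak g_1$ and $\mathfrak g_3$ are two copies of the same Weyl spinor of $\mathfrak{so}(\mathfrak g_2)\supset\mathfrak g_0$. On each of them the bracket is
$$[\epsilon,\eta]^a=\epsilon\gamma^a\eta .\tag{2.1}$$
The real form $\mathfrak{psu}(2,2|4)$ is compatible with the grading. There $\mathfrak g_2$ is Lorentzian, the spinors are Majorana-Weyl, and the two brackets (2.1) have the same sign.

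Let $G$ and $G_0$ be the connected groups of $\mathfrak g$ and $\mathfrak g_0$. All points, tangent vectors and Lie algebra elements have coefficients in a Grassmann algebra and are even overall. They therefore obey the sign rules of ordinary Lie theory. The exterior derivative acts from the left.

### 2.2 Boundary Conditions

We take the action $\int\omega\wedge\mathrm{CS}(A)$ on the product of the worldsheet with
$$E=\mathbb C^\times/p^{\mathbb Z},\qquad \omega=dx/x .$$
The $\mathbb Z_4$ automorphism acts across the real interval between $q_+=\lambda^2$ and $q_-=\lambda^{-2}$. The associated four-fold cover of $E$ has genus four. As a fundamental domain we use the annulus $|p|r\le|x|\le r$, where $\lambda^{-2}<r<\lambda^2/|p|$. We allow complex $p$ in the disc $|p|<\lambda^4$ whenever convenient.

Define
$$w(x)=\Big(\frac{x-q_+}{x-q_-}\Big)^{1/4},\qquad w(\infty)=1,\quad w(0)=\lambda .$$
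Near $q_+$ and $q_-$ we use the coordinates
$$u^4=\log(q_+/x),\qquad v^4=\log(x/q_-),$$
choosing the roots so that $u/w>0$ at $q_+$ and $vw>0$ at $q_-$.

A *twisted function* is a $\mathfrak g$-valued function on the cut annulus whose $\mathfrak g_j$ component is $w^j$ times a meromorphic function with poles only at $q_\pm$. In its local expansions the coefficient of $u^n$ lies in $\mathfrak g_n$, and that of $v^n$ lies in $\mathfrak g_{-n}$. It has *type* $(d_+,d_-)$ if its poles in $u$ and $v$ have orders at most $d_+$ and $d_-$. The Green-Schwarz boundary conditions [3] ask that the two light-cone components of the gauge field have types $(2,1)$ and $(1,2)$.

We work in the gauge $A_{\bar x}=0$ on the annulus. The two-dimensional field is then the element $g\in G$ which glues the two boundary circles. Put
$$(\Delta f)(x)=f(x)-\mathrm{Ad}_g^{-1}f(px),\qquad |x|=r .$$
We call a twisted function a *section* if $\Delta f=0$.

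For a single-valued scalar function $F$ with poles only at $q_\pm$, Cauchy's theorem gives
$$\operatorname{Res}F:=[u^{-4}]F-[v^{-4}]F=\oint_{|x|=r}\big(F(px)-F(x)\big)\frac{dx}{2\pi i x},\tag{2.2}$$
where square brackets extract a coefficient. We will use two consequences repeatedly:
$$\operatorname{Res}\langle f,f'\rangle=0\quad\text{if $f,f'$ are both sections, or if they have types $(2,1)$ and $(1,2)$.}\tag{2.3}$$

### 2.3 Solving for Gauge Fields

Let $K$ act on $\mathfrak g_0,\mathfrak g_1,\mathfrak g_2,\mathfrak g_3$ as $0,1,-2,-1$. The functions of type $(2,1)$ are exactly the $w^Kh$ with $h$ holomorphic. Sections of this type are therefore sections of a bundle $\mathcal W_g$ on $E$, with transition function $w(px)^{-K}\mathrm{Ad}_g\,w(x)^K$. Its even and odd parts have degree zero. Type $(1,2)$ is described in the same way by $K'=(0,1,2,-1)$, and gives the dual bundle.

Suppose that $\mathcal W_g$ has no non-zero sections. By Riemann-Roch and Serre duality, neither bundle has any cohomology, so $\Delta$ is invertible on both types. With $\theta=g^{-1}dg$, there are then unique one-forms $A^+$ and $A^-$ on $G$, of types $(2,1)$ and $(1,2)$, such that
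$$\Delta A^\pm=\theta,\qquad\text{that is,}\qquad A^\pm(px)=gA^\pm(x)g^{-1}-dg\,g^{-1}.\tag{2.4}$$
It follows that the curvatures $F^\pm=dA^\pm+\frac12[A^\pm,A^\pm]$ and the difference $\Phi=A^+-A^-$ are sections. We name the leading coefficients as follows:
$$\begin{array}{lll}
&\text{at }q_+&\text{at }q_-\\
A^+:&e\,u^{-2}+a\,u^{-1}+b+\cdots&\psi'v^{-1}+\cdots\\
A^-:&\psi\,u^{-1}+\cdots&e'v^{-2}+a'v^{-1}+b'+\cdots
\end{array}\tag{2.5}$$

**Definition 2.1.** A point $g$ is *regular* if (i) there is no non-zero section of type $(2,1)$, and (ii) the map $(b,\psi',e,a):T_gG\to\mathfrak g$ is an isomorphism.

Both conditions depend only on the body of $g$. We show in section 5.1 that regular points are dense.

Under a local transformation $g\mapsto hgh^{-1}$ with $h\in G_0$, uniqueness gives $A^\pm\mapsto hA^\pm h^{-1}-dh\,h^{-1}$. Along a gauge orbit $A^\pm$ are therefore independent of $x$, and only $b,b'$ are non-zero in (2.5). Our target space is the regular set modulo this action. It has dimension $(10|32)$, and we describe it locally by a slice.

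### 2.4 The Gluing Formula

Equation (2.4) can be solved explicitly. A function $f$ of type $(2,1)$ has Laurent coefficients $f^\infty_n$ in the ring $|x|>\lambda^{-2}$ and $f^0_n$ in the ring $|x|<\lambda^2$. Set $c_n=f_n^\infty$ for $n\ge0$ and $c_n=f^0_n$ for $n<0$.

Since $w$ is a power series in $1/x$ in the first ring and in $x$ in the second, these coefficients are free and they determine $f$:
$$f=\sum_nW_nc_n,\qquad W_n=\begin{cases}w^K\,[w^{-K}x^n]_{\ge0}&(n\ge0),\\ w^K\,[w^{-K}x^n]_{<0}&(n<0).\end{cases}$$
The first bracket is the polynomial part at $\infty$, and the second is the polar part at $0$.

Let $\mathsf S_{mn}$ be the coefficient of $x^m$ in $W_n$, expanded at $0$ if $m\ge0$ and at $\infty$ if $m<0$. This matrix depends only on $\lambda$, and $\mathsf Sc$ lists the remaining Laurent coefficients of $f$. Let $\mathsf D_g$ be diagonal, with entries
$$\mathsf D_m=p^m\mathrm{Ad}_g^{-1}\quad(m\ge0),\qquad \mathsf D_m=p^{-m}\mathrm{Ad}_g\quad(m<0).$$
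The Fourier coefficients of $\Delta f$ are $f^\infty_m-p^m\mathrm{Ad}_g^{-1}f^0_m$. Hence
$$\big((1-\mathsf D_g\mathsf S)c\big)_m=\begin{cases}(\Delta f)_m&(m\ge0),\\ -\mathsf D_m(\Delta f)_m&(m<0).\end{cases}\tag{2.6}$$

In appendix A.1 we show that $\mathsf D_g\mathsf S$ is trace class for $|p|<\lambda^4$, and that condition (i) is equivalent to invertibility of $1-\mathsf D_g\mathsf S$. We can thus define
$$M=\big[(1-\mathsf D_g\mathsf S)^{-1}\big]_{00},\qquad \tau=\operatorname{Ber}(1-\mathsf D_g\mathsf S).\tag{2.7}$$
The function $\tau$ is gauge invariant because $\mathsf S$ commutes with $G_0$. By (2.6), the mean value of $A^+$ on the circle $|x|=r$ is $M\theta$.

To see the first elliptic correction, put $\ell=(\lambda^{-2}-\lambda^2)/4$. Then $w=1+\ell/x+\cdots$ at $\infty$ and $w=\lambda(1-\ell x+\cdots)$ at $0$, so
$$\mathsf S_{00}=\lambda^K,\qquad \mathsf S_{01}=\mathsf S_{10}=-\ell K\lambda^K,\qquad \mathsf S_{-1,0}=-\mathsf S_{0,-1}=\ell K .$$
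Eliminating $c_{\pm1}$ gives $M=(1-\mathrm{Ad}_g^{-1}\Omega)^{-1}$ with
$$\Omega=\lambda^K+p\,\ell^2\big(K\lambda^K\mathrm{Ad}_g^{-1}K\lambda^K-K\,\mathrm{Ad}_gK\big)+O(p^2).\tag{2.8}$$

## 3 The Lagrangian and the Lax Operator

### 3.1 The Metric and Three-Form

Write $\mathrm{CS}(A)=\langle A,dA\rangle+\frac13\langle A,[A,A]\rangle$. We define the metric on tangent vectors $X,Y$, and the three-form, by
$$\operatorname{Res}\langle A^+_X,A^+_Y\rangle=\langle e_X,e_Y\rangle,\qquad H=\operatorname{Res}\mathrm{CS}(A^+)=\big\langle e,\,de+[b,e]+[a,a]\big\rangle .\tag{3.1}$$
The Chern-Simons form transforms as
$$\mathrm{CS}\big(\mathrm{Ad}_g(A-\theta)\big)=\mathrm{CS}(A)+d\langle\theta,A\rangle+\tfrac16\langle\theta,[\theta,\theta]\rangle .\tag{3.2}$$
For a $G_0$ gauge transformation the extra terms have poles of order at most two, and so have no residue. Thus $H$ descends to the target space, as does the metric.

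We can also evaluate (3.1) on the boundary circles, using (2.2), (2.4) and (3.2):
$$\begin{aligned}\langle e_X,e_Y\rangle&=\langle\theta_X,\theta_Y\rangle-\langle\theta_X,M\theta_Y\rangle-\langle M\theta_X,\theta_Y\rangle,\\ H&=d\langle\theta,M\theta\rangle+\tfrac16\langle\theta,[\theta,\theta]\rangle .\end{aligned}\tag{3.3}$$
In particular $H$ is closed, and locally $H=dB$.

### 3.2 The Lagrangian

Let $\sigma^\pm$ be null coordinates for the worldsheet metric, and take $\mathcal L=\langle e_+,e_-\rangle+B(\partial_+,\partial_-)$. By (3.3) the action is
$$S=\frac{k}{4\pi}\int d^2\sigma\,\big\langle g^{-1}\partial_-g,\,(1-2M)\,g^{-1}\partial_+g\big\rangle+\frac{k}{24\pi}\int\langle\theta,[\theta,\theta]\rangle ,\tag{3.4}$$
where the last term is the Wess-Zumino term. At $p=0$ we have $\Omega=\lambda^K$, and up to conventions (3.4) is the action of the $\lambda$-deformed superstring [7, 8, 9].

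### 3.3 The Lax Operator

The Lax operator is
$$\mathscr L(x)=A^+(\partial_+)\,d\sigma^++A^-(\partial_-)\,d\sigma^- .$$
Its curvature $F=\partial_+\mathscr L_--\partial_-\mathscr L_++[\mathscr L_+,\mathscr L_-]$ is a section of type $(3,3)$. We claim that $F=0$ is equivalent to the equations of motion of $g$.

Write $X=\partial_+$, $Y=\partial_-$, let $Z$ be a variation, and abbreviate $A=A^+$. The symbol $\doteq$ means equality up to worldsheet total derivatives. Integrating by parts in $H=\operatorname{Res}\mathrm{CS}(A)$, we find
$$H(Z,X,Y)\doteq\operatorname{Res}\big(2\langle A_Z,F^+_{XY}\rangle+\langle ZA_X,A_Y\rangle-\langle A_X,ZA_Y\rangle\big).$$
Adding the variation of the metric term gives
$$\tfrac12Z\mathcal L\doteq\operatorname{Res}\big(\langle A_Z,F^+_{XY}\rangle+\langle ZA_X,A_Y\rangle\big).$$
On the other hand $F=F^+_{XY}-X\Phi_Y-[A_X,\Phi_Y]$, so
$$\operatorname{Res}\langle A_Z,F\rangle\doteq\operatorname{Res}\big(\langle A_Z,F^+_{XY}\rangle+\langle F^+_{XZ}+ZA_X,\Phi_Y\rangle\big).$$
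By (2.3), neither $\langle F^+_{XZ},\Phi_Y\rangle$ nor $\langle ZA_X,A^-_Y\rangle$ contributes. The two expressions therefore agree:
$$\tfrac12Z\mathcal L\doteq\operatorname{Res}\langle A_Z,F\rangle=\langle e_Z,[u^{-2}]F\rangle+\langle a_Z,[u^{-3}]F\rangle-\langle\psi'_Z,[v^{-3}]F\rangle .\tag{3.5}$$

At a regular point $e_Z$, $a_Z$ and $\psi'_Z$ are arbitrary. The equations of motion thus say that $F$ has type $(1,2)$, and the only section of that type is zero. This proves the claim.

By (2.4), $\mathscr L(px)$ is a gauge transform of $\mathscr L(x)$. The invariants of its holonomy around a closed string are therefore conserved functions on the genus four curve, holomorphic away from $q_\pm$.

So far we have used only the grading and the invariant form of $\mathfrak g$. The construction therefore applies, at regular points, to any semi-symmetric space. It also applies to the types $(3,0)$ and $(0,3)$, with $K=(0,-3,-2,-1)$, which give the pure-spinor $\sigma$-model proposed in [2].

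## 4 The Supergravity Background

### 4.1 Superspace Constraints

We use the following result of Tseytlin and Wulff [18]. Consider a superspace with frame $(E^a,E^{\alpha1},E^{\alpha2})$ and a closed three-form $H$. The conditions for $\kappa$-symmetry of the type IIB Green-Schwarz action are
$$T_{\alpha i\,\beta j}{}^a=-i\delta_{ij}\gamma^a_{\alpha\beta},\qquad H_{\alpha i\,\beta j\,\gamma k}=0,\qquad H_{a\,\alpha i\,\beta j}=-i\sigma^3_{ij}(\gamma_a)_{\alpha\beta}.\tag{4.1}$$
Assume these hold. One can shift $E^{\alpha i}$ by multiples of $E^a$, and choose the Lorentz connection, so that $T_{\alpha i\,b}{}^c=T_{ab}{}^c=0$. The torsion with three spinor indices of the same kind $i$ then has the form
$$T_{\alpha\beta}{}^\gamma=2\delta^\gamma_{(\alpha}\chi_{\beta)i}-\gamma^a_{\alpha\beta}(\gamma_a\chi_i)^\gamma ,\tag{4.2}$$
and the background solves the generalized supergravity equations. If $\chi_{\alpha i}=\nabla_{\alpha i}\phi$ for a scalar superfield $\phi$, these are the standard type IIB equations with dilaton $\phi$.

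The shift and the connection are unique. Indeed, a further shift by $E^bs_b$ changes $T_{\alpha(bc)}$ by $\gamma_{(b}s_{c)}$, which vanishes only for $s=0$.

### 4.2 Torsion and Kappa Symmetry

For each $t\in\mathfrak g_2$ there is a unique section $\beta(t)$ of type $(2,2)$ with leading coefficient $t$ at $q_+$. This follows from invertibility of $\Delta$ on type $(1,2)$. Its expansions define linear maps $\mu,\nu,\Lambda$:
$$\beta(t)=t\,u^{-2}+\mu(t)u^{-1}+\nu(t)+\cdots\ \text{ at }q_+,\qquad \beta(t)=-\Lambda(t)\,v^{-2}+\cdots\ \text{ at }q_- .$$
Similarly, there is a unique section $\beta'(t)=t\,v^{-2}+\mu'(t)v^{-1}+\cdots$ of type $(2,2)$.

Applying (2.3) to two sections $\beta(t)$ shows that $\Lambda$ is orthogonal. In section 5.2 we find $\det\Lambda=1$. Since $\Phi=\beta(e)$, we also have
$$e'=\Lambda e,\qquad a=\psi+\mu(e).$$
Hence $(e,\psi,\psi')$ is a frame on the target space. We call a tangent vector *spinorial* if $e$ vanishes on it. On such vectors $A^+=A^-$.

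The structure equation is the identity $\operatorname{Res}\langle\beta(t),F^+\rangle=0$. Written out, it reads
$$\big\langle t,\,de+[b,e]+\tfrac12[a,a]\big\rangle+\langle\mu t,[e,a]\rangle+\tfrac12\langle\nu t,[e,e]\rangle+\tfrac12\langle\Lambda t,[\psi',\psi']\rangle=0 .$$
Substitute $a=\psi+\mu(e)$. The terms linear in both $e$ and $\psi$ combine into $\langle t,N(\psi)\wedge e\rangle$, where
$$\langle t,N(\epsilon)t'\rangle=\langle t,[\epsilon,\mu t']\rangle-\langle t',[\epsilon,\mu t]\rangle .\tag{4.3}$$
This is antisymmetric in $t,t'$, so it can be absorbed into a Lorentz connection. The terms quadratic in $e$ can be absorbed as in the construction of the Levi-Civita connection. We obtain a connection $\Gamma=\mathrm{ad}_b+N(\psi)+(\text{terms linear in }e)$ for which, exactly,
$$de+\Gamma\wedge e=-\tfrac12[\psi,\psi]-\tfrac12\Lambda^{-1}[\psi',\psi'].\tag{4.4}$$
Inserting this in (3.1) gives
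$$H=\tfrac12\big\langle e,\,[\psi,\psi]-\Lambda^{-1}[\psi',\psi']\big\rangle+(\text{terms at least quadratic in }e).\tag{4.5}$$

Lift $\Lambda^{-1}$ to a map of spinors $\iota:\mathfrak g_1\to\mathfrak g_3$, so that $[\iota\epsilon,\iota\eta]=\Lambda^{-1}[\epsilon,\eta]$, and take the frame $(e,\psi,\iota\psi')$. Up to a constant normalization, (4.4) and (4.5) are the constraints (4.1). So (3.4) is a $\kappa$-symmetric Green-Schwarz action.

Moreover, (4.4) has no mixed or purely bosonic components. Our frame and connection are therefore the ones in which (4.2) holds.

### 4.3 The Dilatino

Let $X,Y$ be spinorial, with $\psi_X=\epsilon$, $\psi_Y=\eta$ and $\psi'_X=\psi'_Y=0$. Then $F^-_{XY}$ is a section of type $(2,2)$ with leading coefficient $[\epsilon,\eta]$ at $q_+$, so it equals $\beta([\epsilon,\eta])$. Its coefficient of $u^{-1}$ gives $(d\psi+[b,\psi])_{XY}=\mu([\epsilon,\eta])$.

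Write $\mu(t)=t^a\mu_a$, so that $N(\epsilon)_{ab}=\epsilon\gamma_a\mu_b-\epsilon\gamma_b\mu_a$. This acts on spinors as $\frac14N_{ab}\gamma^{ab}$. The torsion of $\psi$ is therefore
$$T(\epsilon,\eta)=(\epsilon\gamma^a\eta)\mu_a+\tfrac12(\epsilon\gamma_a\mu_b)\gamma^{ab}\eta-\tfrac12(\eta\gamma_a\mu_b)\gamma^{ab}\epsilon .\tag{4.6}$$
Define
$$\xi(\epsilon)=\operatorname{tr}_{\mathfrak g_2}(\mathrm{ad}_\epsilon\circ\mu)=\epsilon\gamma^a\mu_a,\qquad \xi'(\epsilon')=\operatorname{tr}_{\mathfrak g_2}(\mathrm{ad}_{\epsilon'}\circ\mu').$$

We take the trace of the $16\times16$ matrix $\eta\mapsto T(\epsilon,\eta)$. The components of $\epsilon,\eta,\mu_a$ anticommute, and $\gamma_a\gamma^{ab}=9\gamma^b$. The three terms of (4.6) thus contribute $-\xi$, $0$ and $\frac92\xi$, for a total of $\frac72\xi(\epsilon)$.

Now regard $\chi$ as a one-form on spinorial vectors. In [18] the exterior derivative acts from the right. In our convention the first term of (4.2) is $\chi\wedge\psi$, and the same trace equals $(16+1-10)\chi(X)$. Hence $\chi(X)=\frac12\xi(\epsilon)$.

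The calculation at $q_-$ is identical. It is carried out in the frame built on $e'$, which is a Lorentz rotation of ours. For an arbitrary spinorial vector we conclude that
$$\chi(X)=\tfrac12\xi(\psi_X)+\tfrac12\xi'(\psi'_X).\tag{4.7}$$

### 4.4 The Dilaton

It remains to show that (4.7) is a gradient. Since $\mathcal W_g$ has no cohomology, it has a Szegő kernel [19, 2]. In our trivialization this is an $\operatorname{End}\mathfrak g$-valued function with
$$\mathcal G(px,y)=\mathrm{Ad}_g\,\mathcal G(x,y),\qquad \mathcal G(x,py)=\mathcal G(x,y)\,\mathrm{Ad}_g^{-1},$$
$$\mathcal G(x,y)=w(x)^K\Big(\frac{y}{y-x}+\mathcal H(x,y)\Big)w(y)^{-K},\tag{4.8}$$
where $\mathcal H$ is holomorphic inside the annulus, including at $q_\pm$. Its regular part on the diagonal is
$$\mathcal G_0(y)=\lim_{x\to y}\Big(\mathcal G(x,y)-\frac y{y-x}\Big)=w^K\mathcal H(y,y)w^{-K}-K\,y\partial_y\log w .$$
It satisfies $\mathcal G_0(py)=\mathrm{Ad}_g\mathcal G_0(y)\mathrm{Ad}_g^{-1}$. In appendix A.2 we prove the first of the equalities
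$$d\log\tau=\oint_{|y|=r}\operatorname{str}(\mathrm{ad}_\theta\,\mathcal G_0)\frac{dy}{2\pi iy}=-\operatorname{Res}\operatorname{str}(\mathrm{ad}_{A^+}\mathcal G_0).\tag{4.9}$$
The second follows from $\theta=\Delta A^+$ and (2.2).

The term in $\mathcal G_0$ proportional to $K$ drops out of the residue. Only the $\mathfrak g_0$ part of $A^+$ could pair with it, and the semisimple algebra $\mathfrak g_0$ is traceless on each $\mathfrak g_j$. The other term has poles of order at most three, with leading parts
$$\rho\,u^{-3},\quad\rho:\mathfrak g_1\to\mathfrak g_2,\qquad\text{and}\qquad\rho'v^{-3},\quad\rho':\mathfrak g_2\to\mathfrak g_1 .$$
For spinorial $X$ the function $A^+_X$ has only simple poles, so
$$X(\log\tau)=-\operatorname{str}(\mathrm{ad}_{\psi_X}\rho)+\operatorname{str}(\mathrm{ad}_{\psi'_X}\rho').$$

We can identify $\rho$ and $\rho'$ from (4.8). First take the coefficient of $v(y)^{-2}$ in $\mathcal G(x,y)t$, for $t\in\mathfrak g_2$. As a function of $x$ it is a section of type $(2,2)$. Since $q_-/(q_--x)=-v^{-4}+O(1)$, it begins $-t\,v^{-2}+\rho'(t)v^{-1}$. It is therefore $-\beta'(t)$, and $\rho'=-\mu'$.

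Next take the coefficient of $u(x)^{-2}$ in $\mathcal G(x,y)$, and apply its adjoint under $\langle\,,\rangle$ to $t$. As a function of $y$ this is again a section of type $(2,2)$. Since $y/(y-q_+)=-u^{-4}+O(1)$, it begins $-t\,u^{-2}+\rho^\dagger(t)u^{-1}$. Hence $\rho^\dagger=-\mu$.

Using $\mathrm{ad}_\epsilon^\dagger=-\mathrm{ad}_\epsilon$ and cyclicity of the supertrace, we arrive at
$$X(\log\tau)=-\xi(\psi_X)-\xi'(\psi'_X)=-2\chi(X).$$
Thus $\chi_{\alpha i}=\nabla_{\alpha i}\phi$ with $e^{-2\phi}=\tau$, and the background solves the standard type IIB equations. At $p=0$ this is the dilaton $e^{-2\phi}=\operatorname{Ber}(1-\mathrm{Ad}_g^{-1}\lambda^K)$ of [7, 9].

## 5 Reality Conditions

### 5.1 Existence of Regular Points

Let $p$ be real. At a point of the body of $G$, the conditions of Definition 2.1 split into conditions on the odd part of $\mathfrak g$ and on each copy of $\mathfrak{so}_6$. Each is the non-vanishing of a meromorphic function on a connected group. It is therefore enough to satisfy each of them at one point.

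Suppose that $\mathrm{Ad}_g$ preserves a Hermitian product $(\,,)$ for which the $\mathfrak g_j$ are orthogonal. Let $f$ have type $(0,0)$, with $\Delta f$ constant. The one-form $(f,df)$ is single-valued, and $|df|^2$ is integrable at $q_\pm$. By Stokes' theorem, $\int|df|^2$ is proportional to
$$\Big(\oint_{|x|=r}-\oint_{|x|=|p|r}\Big)(f,df)=\oint_{|x|=r}(\Delta f,df)=0 .$$
So $f$ is a constant, necessarily in $\mathfrak g_0$. Applied to $f=A^+_X$, this shows that (i) implies (ii) at such a point.

For the odd part take $g=1$. Then $\mathcal W_g$ is a sum of line bundles with transition functions $(w(x)/w(px))^{\pm1}$. The mean of $\log(w(x)/w(px))$ over the circle is $-\log\lambda$, so these are the line bundles with constant transition functions $\lambda^{\mp1}$. They have no sections, because $\lambda\notin p^{\mathbb Z}$.

For a copy of $\mathfrak{so}_6$ take $g$ generic in the compact group. The sections of type $(2,1)$ are spanned by real ones, since $f(x)\mapsto\overline{f(\bar x)}$ preserves them. For a real section, (2.3) says that its coefficient of $u^{-2}$ is null, and hence zero. The section then has type $(0,0)$, so it is a constant in $\mathfrak{so}_5$ commuting with $g$. For generic $g$ this constant vanishes, as we see in the next subsection.

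The regular points are therefore the complement of a proper analytic subset. In particular they are dense in $PSU(2,2|4)$.

### 5.2 The Lorentz Transformation $\Lambda$

On the body $\Lambda$ preserves the two factors, so we consider one $\mathfrak{so}_6$. Let $n\in\mathbb C^6$ be the vector fixed by $\mathfrak{so}_5$, and identify the corresponding part of $\mathfrak g_2$ with $n^\perp$.

A generic $g$ has six distinct eigenvalues and splits $\mathbb C^6$ into three orthogonal invariant planes. Generically the components $n_i$ of $n$ in these planes are not null. Choose a non-zero $f_i$ orthogonal to $n_i$ in the $i$-th plane. The centralizer of $g$ is $\mathfrak t=\operatorname{span}(n_i\wedge f_i)$, which meets $\mathfrak{so}_5$ trivially. Define
$$Rn_i=n_i,\qquad Rf_i=-f_i,\qquad\text{so that}\qquad RgR=g^{-1}.$$
We claim that $\Lambda=R$ on $n^\perp$, for every $p$.

First, suppose that $\mathrm{Ad}_g\zeta-\zeta=t\wedge n$ with $t\perp n$. The left side is orthogonal to $\mathfrak t$, which forces $Rt=t$. Then $\zeta'=-\mathrm{Ad}_{Rg}\zeta$ solves the same equation, so $\zeta'-\zeta\in\mathfrak t$. But $\zeta\mapsto\zeta'$ is an involution fixing $\mathfrak t$ pointwise, so $\zeta'=\zeta$. We have shown that
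$$\mathrm{Ad}_g\zeta-\zeta\in\mathfrak g_2\quad\Longrightarrow\quad\mathrm{Ad}_g\zeta=-\mathrm{Ad}_R\zeta .\tag{5.1}$$

At $p=0$, an even section of type $(2,2)$ has the form $f=tw^{-2}+h+t'w^2$, with $h\in\mathfrak g_0$ and $f(0)=\mathrm{Ad}_gf(\infty)$. By (5.1),
$$\lambda^{-2}t+\lambda^2t'=-R(t+t'),\qquad\text{so}\qquad t'=-\lambda^{-2}Rt .$$
In particular $t'=0$ implies $f=0$. This gives condition (i) for the even part at $p=0$, and (ii) is then immediate from $A^+=w^KM\theta$. It also shows that $\Lambda$ is a positive multiple of $R$. Being orthogonal, it equals $R$.

For general $p$ we use the inversion $x\mapsto1/x$, which exchanges $q_\pm$ and satisfies $u(1/x)=v(x)$. If $f$ is an even section, so is $\mathrm{Ad}_Rf(1/x)$. For $f=\beta(t)$, the leading coefficients $(t,-\Lambda t)$ become $(-R\Lambda t,\,Rt)$. It follows that $(R\Lambda)^2=1$.

By the expansion of section 2.4, used for both $K$ and $K'$, this involution is holomorphic in $(g,p)$ away from a proper analytic subset. That domain is connected, and $R\Lambda=1$ at $p=0$. Hence $R\Lambda=1$ throughout, which proves the claim.

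Each factor contributes three reflections, so $\det\Lambda=1$, as was used in section 4.2.

### 5.3 A Real Type IIB Region

For real $p$ and $g\in PSU(2,2|4)$, uniqueness in (2.4) shows that $e,\psi,\psi',\Lambda$ and $H$ are real. The same is true of $\tau$, whose sign can be absorbed in a constant shift of $\phi$. The metric is Lorentzian. The frame $(e,\psi,\iota\psi')$ is real precisely when $\Lambda$ preserves the orientation of time. Otherwise $\iota$ contains a factor of $i$, and one finds type IIB\* [9].

In the $AdS_5$ factor $n$ is a timelike vector of $\mathbb R^{2,4}$. Take $g$ to act by boosts in two Lorentzian planes and by a rotation in a spacelike plane, with $n_1$ and $n_2$ both timelike. These conditions define a non-empty open set, which contains regular points by section 5.1.

All three $f_i$ are then spacelike. So $\Lambda=R$ reflects only spatial directions, and preserves the orientation of time. In this region the constraints (4.1) hold in a real type IIB superspace, and the Ramond-Ramond fluxes, being components of its torsion, are real.

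The pattern of three reflections, and its relevance for reality, were observed for the bosonic $\lambda$-model in [20]. A real region for the $\lambda$-deformed $AdS_2\times S^2$ supercoset was found in [21].

## 6 An Explicit Example

As a check on (2.8) we consider two abelian truncations, for which the answer can also be written in theta functions.

Choose a unit vector $t\in\mathfrak g_2$ in the sphere factor, and $g_\pm\in G_0$ with $\mathrm{Ad}_{g_\pm}t=\pm t$. The circles $g=g_\pm e^{st}$ are not regular, but (2.6) closes on sequences proportional to $t$. The Lagrangian reduces to $\kappa_\pm\,\partial_+s\,\partial_-s$, and (2.8) with $K=-2$ gives
$$\kappa_\pm=\Big(\frac{1+\lambda^2}{1-\lambda^2}\Big)^{\pm1}\big(1-8p\,\ell^2+O(p^2)\big).\tag{6.1}$$

Now let $\vartheta(x)=(1-x)\prod_{n\ge1}(1-p^nx)(1-p^n/x)$. Then $f_\pm t$ is a section of type $(2,2)$, where
$$f_\pm(x)=\frac{\vartheta(\pm x)}{\sqrt{\vartheta(x/q_+)\,\vartheta(x/q_-)}} .$$
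Evaluating $\operatorname{Res}\langle A^+,f_\pm t\rangle$ in the two ways provided by (2.2) determines $e$, and gives the exact formula
$$\kappa_\pm=\frac{1}{[u^{-4}]f_\pm^2}\Big(\oint_{|x|=r}f_\pm\frac{dx}{2\pi ix}\Big)^2 .$$

Put $c=(\lambda^2+\lambda^{-2})/2$. To first order, turning on $p$ multiplies $f_\pm$ by $1+p(c\mp1)(x+x^{-1})$. The integral is then multiplied by $1+p(c\mp1)^2$, and the denominator by $1+4pc(c\mp1)$. The net factor is $1-2p(c^2-1)=1-8p\ell^2$, in agreement with (6.1).

Every $\lambda$-model has $\kappa_+\kappa_-=1$, whereas here
$$\kappa_+\kappa_-=1-p\,(\lambda^{-2}-\lambda^2)^2+O(p^2).$$
At fixed level, therefore, no change of $\lambda$ reproduces both radii. We have not proved the stronger statement that no local diffeomorphism relates the two backgrounds.

## A The Infinite Matrices

### A.1 Convergence

Choose $r_0$ with $\lambda^{-2}<r_0<\min\big(r,\,1/(r|p|)\big)$. For $1/r_0<|x|<r_0$, Cauchy's formula gives
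$$W_n(x)=\pm\oint\Big(\frac{w(x)}{w(y)}\Big)^K\frac{y^n\,dy}{2\pi i(y-x)} .$$
For $n\ge0$ we take the upper sign and $|y|=r_0$, and for $n<0$ the lower sign and $|y|=1/r_0$.

When $x$ and $y$ lie in the same ring, subtracting $x^n$ from $W_n$ removes the pole at $x=y$ and does not affect $\mathsf S_{mn}$. We may therefore place $x$ on either circle, and we obtain
$$\|\mathsf S_{mn}\|\le C\,r_0^{|m|+|n|}.$$

On the space of sequences with $\sum r^{2|n|}|c_n|^2<\infty$, the entries of $\mathsf D_g\mathsf S$ in an orthonormal basis are bounded by a constant times $(rr_0|p|)^{|m|}(r_0/r)^{|n|}$. They are absolutely summable, locally uniformly in $(g,p)$. So $\mathsf D_g\mathsf S$ is a holomorphic family of trace class operators.

If $(1-\mathsf D_g\mathsf S)c$ has finitely many non-zero entries, the same bound gives $|c_m|=O((r_0|p|)^{|m|})$. Then $\sum W_nc_n$ converges on the closed annulus. Conversely, a section extends by quasi-periodicity, so its coefficients obey this estimate. By (2.6), the kernel of $1-\mathsf D_g\mathsf S$ is exactly the space of sections of type $(2,1)$. The Fredholm alternative then shows that (i) is equivalent to invertibility.

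### A.2 Variation of the Berezinian

Let $\mathsf Q=(1-\mathsf D_g\mathsf S)^{-1}$. We have $d\mathsf D_m=-\mathrm{ad}_\theta\mathsf D_m$ for $m\ge0$, and $d\mathsf D_m=\mathsf D_m\mathrm{ad}_\theta$ for $m<0$. Hence
$$d\log\tau=\sum_{m\ge0}\operatorname{str}\big(\mathrm{ad}_\theta(\mathsf Q_{mm}-1)\big)-\sum_{m<0}\operatorname{str}\big(\mathrm{ad}_\theta(\mathsf S\mathsf Q)_{mm}\mathsf D_m\big).$$

For $\zeta\in\mathfrak g$, let $\Pi_m\zeta$ be the coefficient $f^\infty_m$ of the type $(2,1)$ solution of $\Delta f=x^m\zeta$. By (2.6), $\Pi_m=\mathsf Q_{mm}$ for $m\ge0$, and $\Pi_m=-(\mathsf S\mathsf Q)_{mm}\mathsf D_m$ for $m<0$. Thus
$$d\log\tau=\sum_m\operatorname{str}\big(\mathrm{ad}_\theta(\Pi_m-1_{m\ge0})\big).$$

Cauchy's formula on the annulus, together with the quasi-periodicity of $\mathcal G$ in $y$, gives
$$f(x)=\oint_{|y|=r}\mathcal G(x,y)\,(\Delta f)(y)\frac{dy}{2\pi iy},\qquad |x|<r .$$
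The singular part $y/(y-x)$ of the kernel contributes $1_{m\ge0}$ to $\Pi_m$. The remainder is holomorphic near $|x|=|y|=r$, and contributes its coefficient of $x^my^{-m}$. The sum of these coefficients over $m$ is the mean value of $\mathcal G_0$ on the circle. This proves (4.9).
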